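\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prob}{Problem}

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\C}{{\cal C}}
\newcommand{\F}{{\cal F}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Packing without some pieces is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $X$ of red-blue edge colorings of $K_k$ has the {\em asymptotic packing property} if in every red-blue coloring of $K_n$, edge-disjoint members of $X$ can cover all but $o(n^2)$ edges. It has the {\em decomposition property} if they can cover all the edges, whenever $n$ is large and satisfies the divisibility conditions. Yuster asked to determine, for each $k$, the sets with the first property and the sets with the second.

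We prove that both problems are algorithmically unsolvable. Recognizing the asymptotic packing property is $\Pi^0_1$-complete, and the decomposition property is undecidable even among sets that have the asymptotic packing property. Moreover, if ZFC is consistent, then for every sufficiently large fixed $k$ it settles neither problem.
\end{abstract}

\section{Introduction}

We identify a red-blue edge coloring of a complete graph with its blue graph, and write $\C(k)$ for the set of graphs on $k$ vertices, up to isomorphism. Let $X\subseteq\C(k)$. An {\em $X$-set} of a graph $G$ is a set of $k$ vertices that induces a member of $X$. An {\em $X$-packing} is a collection of $X$-sets no two of which share a pair of vertices. It is an {\em $X$-decomposition} if it covers every pair.

The family $X$ has the {\em asymptotic packing property} if every graph on $n$ vertices has an $X$-packing that covers all but $o(n^2)$ pairs. In this case $\C(k)\setminus X$ is called {\em avoidable}. An integer $n$ is {\em admissible} if $k-1$ divides $n-1$ and $k(k-1)$ divides $n(n-1)$. The family has the {\em decomposition property} if for all large admissible $n$, every graph on $n$ vertices has an $X$-decomposition. The full family $\C(k)$ has the first property by the theorem of Erd\H{o}s and Hanani \cite{EH}, and the second by the theorem of Wilson \cite{wilson}. Yuster \cite{pieces} asked how far these theorems can be strengthened by discarding members of $\C(k)$.

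\begin{prob}\label{prob:1}
Given $k$, which $X\subseteq\C(k)$ have the asymptotic packing property?
\end{prob}
\begin{prob}\label{prob:2}
Given $k$, which $X\subseteq\C(k)$ have the decomposition property?
\end{prob}

He proved that almost all single graphs are avoidable, and that for odd $k$ so is the family of colorings in which both colors are Eulerian. He also gave a sufficient condition, in the form of a parametric linear program, for families defined by their degree sets. In \cite{vector} he showed that an avoidable family can be almost completely avoided in exact decompositions.

Our main result is that neither problem has an effective answer.

\begin{theorem}\label{t:main}
From a Turing machine $T$ one can compute an integer $k_0$ and, for every $k\ge k_0$, families $X,X'\subseteq\C(k)$ such that:
\begin{enumerate}
\item[(i)] $X$ has the asymptotic packing property if and only if $T$ does not halt on the empty input.
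\item[(ii)] $X'$ has the asymptotic packing property, and it has the decomposition property if and only if $T$ halts on the empty input.
\end{enumerate}
\end{theorem}

For fixed $k$ the answer to either problem is a finite list. Still, since Theorem \ref{t:main} holds for all large $k$, it also limits what can be proved about these lists.

\begin{coro}\label{c:main}
Problems \ref{prob:1} and \ref{prob:2} are undecidable, and Problem \ref{prob:1} is $\Pi^0_1$-complete. If ZFC is consistent, then for every sufficiently large $k$ there are $X,X'\subseteq\C(k)$ such that the statements ``$X$ has the asymptotic packing property'' and ``$X'$ has the decomposition property'' are both independent of ZFC.
\end{coro}

For part (ii) we use a criterion that may have other applications. A set of vertices is {\em homogeneous} if it is a clique or an independent set. Fractional decompositions are defined in Section 2.

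\begin{theorem}\label{t:exact}
Let $k\ge5$, and suppose that $X\subseteq\C(k)$ contains every graph that has a homogeneous set of size $k-2$. Then $X$ has the decomposition property if and only if there is $q\ge k$ such that every graph on $q$ vertices has a fractional $X$-decomposition.
\end{theorem}

Several extremal problems are known to be undecidable. Hatami and Norine \cite{HN} proved this for linear inequalities between homomorphism densities. Li and Liu \cite{LL}, extending earlier work of Li, Liu and Liu cited there, proved it for the comparison of a hypergraph Tur\'an density with a rational threshold, and deduced independence from ZFC. In those problems the input contains numerical coefficients or restricts the host. Here there are no numbers, every coloring of $K_n$ is a legitimate host, and we may only choose which blocks are allowed.

Our main step, Theorem \ref{t:transfer}, shows that this choice can express any quadratic inequality over a class of labelled graphs with finitely many forbidden induced subgraphs. We give each block an integer score that is a sum over its pairs, and disallow blocks with negative score. A host with negative average score cannot be packed. The difficulty is the converse, since the average may be arbitrarily close to zero and no loss can be afforded. We overcome it by building into each block a reservoir of vertices whose numbers are adjusted, with the help of the four squares theorem, to cancel the fluctuations of the score exactly.

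Section 2 reformulates fractional packings in terms of random tuples. Section 3 encodes machines by quadratic inequalities and derives Theorem \ref{t:main} from Theorem \ref{t:transfer}. The latter is proved in Section 4 for asymptotic packings, and in Section 5 for decompositions. Section 6 contains concluding remarks.

\section{Fractional packings}

A {\em fractional $X$-packing} assigns nonnegative weights to the $X$-sets so that each pair of vertices receives total weight at most $1$. It is a {\em fractional $X$-decomposition} if each pair receives exactly $1$. We use the theorem of Haxell and R\"odl \cite{HR} and Yuster \cite{yuster05} in the form given in \cite[Lemma 2.1]{pieces}.

\begin{lemma}\label{l:hr}
Fix $k$ and $\epsilon>0$, and let $n$ be sufficiently large. If an $n$-vertex graph has a fractional $X$-packing of total weight $s$, then it has an $X$-packing of size at least $s-\epsilon n^2$.
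\end{lemma}

Let $\mu$ be the uniform distribution on $V(G)$, and write $u\sim v$ if $u,v$ are adjacent or equal. For a tuple ${\bf v}=(v_1,\ldots,v_k)$ of vertices, possibly with repetitions, $G[{\bf v}]$ is the graph on $[k]$ in which distinct $i,j$ are adjacent when $v_i\sim v_j$. We call ${\bf v}$ an {\em $X$-tuple} if $G[{\bf v}]\in X$. A random $k$-tuple is {\em balanced} if for all vertices $u,u'$,
$$
\sum_{i\ne j}\Pr[v_i=u,\ v_j=u']=k(k-1)\mu(u)\mu(u')\;.
$$
Sums over $i\ne j$ or $u\ne v$ always range over ordered pairs.

\begin{lemma}\label{l:balanced}
$X$ has the asymptotic packing property if and only if every graph has a balanced random $X$-tuple.
\end{lemma}
\Proof
Take a balanced random $X$-tuple in an $n$-vertex graph. Give each $k$-set the weight $n^2/(k(k-1))$ times the probability that the tuple lists its elements. This is a fractional $X$-packing. The tuple has a repetition with probability at most $k^2/n$, so the total weight is $(1-o(1))n^2/(k(k-1))$ and Lemma \ref{l:hr} applies.

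Conversely, replace each vertex of $G$ by a clique of size $s$ and each edge by a complete bipartite graph. Take an $X$-packing that misses $o(s^2)$ pairs, list a random block in random order, and project it to $V(G)$. This is a random $X$-tuple, and any limit point of its law as $s\to\infty$ is balanced.
\qed

\medskip
The next lemma removes a rare event without changing any two-coordinate marginal. Corrections of this kind are familiar from fractional clique decompositions \cite{BKLMO} and from the study of pairwise independence \cite{AH}.

Consider a product of $m\ge2$ finite probability spaces. A function on it is {\em quadratic} if it is a sum of functions of two coordinates each. By the Hoeffding decomposition, the orthogonal projection onto the quadratic functions is
$$
\Pi f=\sum_{i<j}\E[f\mid v_i,v_j]-(m-2)\sum_i\E[f\mid v_i]+\binom{m-1}{2}\E f\;.
$$
Thus $f-\Pi f$ has conditional mean zero given any two coordinates, and
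\begin{equation}\label{e:proj}
\|\Pi f\|_\infty\le 2m^2\max_{i<j}\big\|\E[f\mid v_i,v_j]\big\|_\infty\;.
\end{equation}

\begin{lemma}\label{l:remove}
Suppose that an event $B$ has probability at most $1/(8m^2)$ given any values of any two coordinates. Then there is a probability density $g\le4/3$ that vanishes on $B$ and preserves all two-coordinate marginals. Moreover, $\E[g|F|]\ge\frac12\E|F|$ for every quadratic $F$.
\end{lemma}
\Proof
By (\ref{e:proj}), $\|\Pi f\|_\infty\le\frac14\|f\|_\infty$ whenever $f$ is supported on $B$. Hence the contraction $f\mapsto\one_B(1+\Pi f)$ has a fixed point $f$, and $\|f\|_\infty\le 4/3$. The function $g=1+\Pi f-f$ has the required marginals, vanishes on $B$, and lies in $[2/3,4/3]$ elsewhere. For quadratic $F$ we have
$\E[\one_B|F|]=\E[F\cdot\Pi(\one_B\operatorname{sgn}F)]\le\frac14\E|F|$, which gives the last assertion.
\qed

\section{Quadratic forms and tilings}

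\subsection{Systems}

A {\em labelled graph} has a label $\ell(u)\in[L]$ at each vertex $u$. It is {\em proper} if adjacent vertices have different labels. A {\em system} $\cS$ consists of $L$, a finite set $\cP$ of proper labelled graphs with at least two vertices each, and a function $c:[L]^2\times\{0,1\}\to\Z$ that is symmetric in its first two arguments. A labelled graph is {\em legal} if it has no induced labelled copy of a member of $\cP$. For a labelled graph $\Gamma$ put
$$
c(u,v)=c(\ell(u),\ell(v),\one_{u\sim v})\;,\qquad Q_\Gamma(x)=\sum_{u,v\in V(\Gamma)}c(u,v)x_ux_v\;.
$$
The {\em value} $\val(\cS)$ is the infimum of $Q_\Gamma(x)$ over all finite proper legal $\Gamma$ and all probability vectors $x$.

\begin{theorem}\label{t:transfer}
From a system $\cS$ one can compute $k_0$ and, for every $k\ge k_0$, a family $X\subseteq\C(k)$ that has the asymptotic packing property if and only if $\val(\cS)\ge0$, and has the decomposition property if and only if $\val(\cS)>0$.
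\end{theorem}

Fix integers $\gamma\ge1$ and $p\ge2$ such that $|c|\le\gamma$ and all members of $\cP$ have at most $p$ vertices. Put $M=4\gamma p^5$. We show that if an arbitrary labelled graph beats the value, then a pairwise independent sample can detect its illegality with proportional probability.

Call a measure on tuples {\em spread} if, after reordering the coordinates, it is either a power of $\mu$ or of the form $\psi\times\mu^j$ with $j\ge0$. Here $\psi$ must have at least two coordinates, be supported on tuples without repetitions, and have all two-coordinate marginals at most $\mu\times\mu$. The last bound then holds for the whole measure.

\begin{lemma}\label{l:sample}
For every labelled graph $G$ and every $t\ge p$ there is a random $t$-tuple $\omega$ of pairwise independent uniform vertices with
$$
Q_G(\mu)+M\Pr[G[\omega]\text{ is not legal}]\ge\val(\cS)\;.
$$
Its law is at most twice a sum of at most $p$ spread measures.
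\end{lemma}
\Proof
Assign nonnegative weights to the induced copies of members of $\cP$ so that each pair $u\ne v$ receives at most $\mu(u)\mu(v)$, and so that the total weight $\nu$ is maximum. Call a pair {\em saturated} if equality holds. Every copy contains a saturated pair, and the saturated ordered pairs have measure at most $p^2\nu$. Obtain a form $Q'$ from $Q_G$ by raising the coefficients of the saturated pairs to $\gamma$. Then $Q'(\mu)\le Q_G(\mu)+2\gamma p^2\nu$.

As in \cite{MS}, take a probability vector $x$ that minimizes $Q'$ and has minimal support. Suppose that distinct $u,v$ in the support form a saturated pair, or are adjacent and have the same label. Then the coefficient of $(u,v)$ is at least each of the two diagonal coefficients. So $Q'$ is concave along the line that moves mass between $u$ and $v$, and the support can be reduced, a contradiction. Hence the support induces a proper legal graph on which $Q'$ agrees with $Q_G$. This gives
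$$
Q_G(\mu)+2\gamma p^2\nu\ge Q'(x)\ge\val(\cS)\;.
$$

Order each copy arbitrarily, and extend it to a $p$-tuple by independent uniform vertices. The weights yield a measure of mass $\nu$ on illegal $p$-tuples, which is a sum of at most $p-1$ spread measures, one for each size of copy. Its density $f$ with respect to $\mu^p$ has $|\Pi f|\le2p^3$ by (\ref{e:proj}). The density $1+(f-\Pi f)/(2p^3)$ is therefore pairwise independent and lies between $f/(2p^3)$ and $2+f$. Use it for the first $p$ entries of $\omega$, and choose the others independently. Then $G[\omega]$ is illegal with probability at least $\nu/(2p^3)$, as required.
\qed

\subsection{Encoding a machine}

A {\em tile} is a unit square with colored sides, and one color is called white. A {\em tiling} of a rectangle or of the positive quadrant places a tile, without rotation, in each cell, so that abutting sides match and a side is white exactly when it lies on the boundary. We use the classical encoding of successive machine configurations by rows of tiles (see \cite{wang,vEB}). From a machine $T$ it produces finite tile sets $\cT$ and $\cT'$ with the following properties. The set $\cT$ tiles some finite rectangle if and only if $T$ halts. The set $\cT'$ has no white north or east side, and it tiles the quadrant if and only if $T$ does not halt.

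Local rules of the kind used below were applied to bounded degree graphs by Cs\'oka \cite{csoka}. An estimate along a path that ends at a missing edge is also a key step in \cite{LL}.

\begin{lemma}\label{l:tiles}
From $T$ one can compute systems $\cS$ and $\cS'$ such that $\val(\cS)<0$ if $T$ halts and $\val(\cS)\ge0$ otherwise, while $\val(\cS')>0$ if $T$ halts and $\val(\cS')=0$ otherwise.
\end{lemma}
\Proof
Given a tile set, let a label consist of a tile and a position in $\Z_3^2$. An edge $uv$ is an {\em east arc} from $u$ to $v$ if three conditions hold: the position of $v$ is that of $u$ plus $(1,0)$; the east side of $u$ matches the west side of $v$ and is not white; and the two tiles agree on whether the north side is white and on whether the south side is white. {\em North arcs} are defined symmetrically. An {\em origin} is a vertex with white west and south sides. We impose four rules.
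\begin{enumerate}
\item[R1.] Every edge is an arc.
\item[R2.] Each vertex has at most one outgoing and at most one incoming arc of each kind.
\item[R3.] If the walks east-north and north-east from a vertex both exist, they end at the same vertex.
\item[R4.] There is at most one origin.
\end{enumerate}
Let $\cP$ consist of the proper labelled graphs on at most five vertices that break a rule. A proper graph is legal exactly when it obeys all the rules. In particular, the grid graph of any finite part of a tiling is legal, with positions taken modulo $3$.

A vertex {\em misses} an outgoing east arc if it has none although its east side is not white. Define missing outgoing north arcs, and missing incoming arcs, in the same way. A vertex is {\em deficient} if it misses an outgoing arc. Let ${\rm out}(u)$ count the nonwhite sides among east and north, and let ${\rm in}(u)$ count those among west and south. For positive integers $\alpha,\beta$, give the coefficient $\alpha^2{\rm out}(u)+\beta^2{\rm in}(u)$ to pairs $u\sim v$ with equal labels, $-\alpha\beta$ to pairs $u\sim v$ with different labels, and $0$ to all other pairs. On a proper legal graph the resulting form is
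$$
D_{\alpha,\beta}(x)=\sum_{u\to v}(\alpha x_u-\beta x_v)^2+\sum_{\text{missing outgoing}}\alpha^2x_u^2+\sum_{\text{missing incoming}}\beta^2x_u^2\;,
$$
where each missing arc at $u$ contributes one term. Let $x_O$ be the total weight of the origins. Both $x_O^2$ and $(4x_O-\sum_ux_u)^2$ have integer coefficients determined by the labels.

Suppose that $u_0\to\cdots\to u_s$ is a path from the origin to a deficient vertex. Put $\delta_j=\alpha x_{u_j}-\beta x_{u_{j+1}}$ for $j<s$, and $\delta_s=\alpha x_{u_s}$. Then $x_O=\sum_j\beta^j\alpha^{-j-1}\delta_j$, so by Cauchy--Schwarz,
\begin{equation}\label{e:path}
x_O^2\le D_{\alpha,\beta}(x)\sum_{j=0}^s\beta^{2j}\alpha^{-2j-2}\;.
\end{equation}

Let $\cS$ use the tiles $\cT$ and the form $D_{2,1}(x)-x_O^2$. If $\cT$ tiles a finite rectangle, weights proportional to $2^{i+j}$ on its cells $(i,j)$ give $D_{2,1}=0$, so the value is negative. Conversely, suppose the form is negative at some $x$. Then there is an origin, and by (\ref{e:path}) no deficient vertex is reachable from it. Follow east arcs from the origin. No vertex repeats, by R2 and because the origin has no incoming arc, so we reach a white east side. Likewise north arcs lead to a white north side. Starting from this row and column, we fill in a rectangle row by row. The required arcs exist because whiteness of sides propagates along arcs and no vertex met is deficient. They close up by R3. The result is a tiling, so $T$ halts.

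Let $\cS'$ use the tiles $\cT'$ and the nonnegative form $D_{1,2}(x)+(4x_O-\sum_ux_u)^2$. If $\cT'$ tiles the quadrant, take larger and larger corner squares with weights proportional to $2^{-i-j}$. Then $D_{1,2}\to0$ and $x_O\to1/4$, so the value is $0$. Otherwise, by compactness, some corner square of side $R$ cannot be tiled consistently with the boundary of the quadrant. The same filling procedure then finds a deficient vertex within $2R$ steps of any origin. By (\ref{e:path}) the form is at least $4^{-2R-1}x_O^2+(4x_O-1)^2$ on probability vectors, also when there is no origin. Hence the value is positive.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{t:main} and Corollary \ref{c:main}.}\ \
Theorem \ref{t:main} follows by applying Theorem \ref{t:transfer} to the two systems of Lemma \ref{l:tiles}. The existence of a balanced random $X$-tuple in a given graph is a rational linear program. So Lemma \ref{l:balanced} places Problem \ref{prob:1} in $\Pi^0_1$, and Theorem \ref{t:main} gives completeness. For independence, let $T$ search for a counterexample to a $\Pi^0_1$ sentence independent of ZFC \cite{rosser}. For each $k\ge k_0$, ZFC verifies the computation of $X$ and $X'$ and proves the equivalences in Theorem \ref{t:main}.
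\qed

\section{Proof of Theorem \ref{t:transfer}: asymptotic packings}

Fix a system $\cS$ and an even integer $r\ge\max\{L,10\}$, and let $k$ be large. Unless stated otherwise, implied constants in this section depend only on $r$, $\gamma$ and $p$. All of them, and hence $k_0$, are computable from these numbers.

\subsection{The family}

Put
$$
a=\lfloor k^{0.8}\rfloor\;,\qquad b=2\lfloor k^{0.3}\rfloor\;,\qquad K=\lfloor k^{0.4}\rfloor\;.
$$
Choose $0\le h<k-1$ so that $2(k-1)$ divides $ra^2+Kb^2+2h$. By Lagrange's theorem, $h=h_1^2+\cdots+h_4^2$ for some integers $h_j$. Let $a_1,\ldots,a_8$ be the numbers $a\pm h_j$, and let $a_9=\cdots=a_r=a$. Then $|a_i-a|\le\sqrt k$, and $2(k-1)$ divides $\sum_i a_i^2+Kb^2$.

The {\em types} are the numbers $0,a,2a,\ldots,ra$ and $k-a,k-2a,\ldots,k-La$. Any two of them differ by at least $a$. The type of a real number is the nearest type, with ties broken downwards. A {\em typing} of a $k$-vertex graph assigns a type to each vertex. Given a typing, let $n_i$ be the number of vertices of type $ia$. Give the label $\ell$ to the vertices of type $k-\ell a$, and let $t$ be the number of labelled vertices. Define
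$$
P(\alpha,s)=s(s-1)-2\alpha s+\frac{\alpha^2k}{k-1}=\Big(s-\alpha-\frac12\Big)^2-\alpha-\frac14+\frac{\alpha^2}{k-1}\;.
$$
If $e_1,\ldots,e_k\in\{0,1\}$ have sum $s$, then
\begin{equation}\label{e:pairs}
P(\alpha,s)=\sum_{i\ne j}\Big(e_i-\frac{\alpha}{k-1}\Big)\Big(e_j-\frac{\alpha}{k-1}\Big)\;.
\end{equation}
The {\em score} of the typing is
$$
\Phi=\sum_{i=1}^rP(a_i,n_i)+K\,P(b,t)+\sum_{u\ne v\text{ labelled}}c(u,v)\;.
$$
By the choice of the $a_i$, it is an even integer. With $y_i=n_i-a_i-\frac12$ for $1\le i\le r$ we have
$$
\sum_{i=1}^rP(a_i,n_i)=|y|^2-N_0\;,\qquad N_0=ra+O(k^{0.6})\;,
$$
where $N_0$ does not depend on the typing. The last term of $\Phi$ is at least $-\gamma t^2$, so
$\Phi\ge|y|^2+\frac K2(t-b-\frac12)^2-O(k^{0.8})$. Consequently,
\begin{equation}\label{e:neg}
\Phi<0\quad\Longrightarrow\quad n_i=a_i+O(k^{0.4})\ \ (1\le i\le r)\;,\qquad t=b+O(k^{0.2})\;.
\end{equation}

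Let $\F$ consist of the $k$-vertex graphs that satisfy the following conditions when each vertex is given the type of its degree: every degree is within $a/4$ of its type, the labelled vertices induce a legal graph, and $\Phi<0$. Our family is
$$
X=\C(k)\setminus\F\;.
$$
By (\ref{e:neg}), a member of $\F$ has $(1-o(1))k$ vertices of degree at most $a/4$, and at least $a/2$ vertices of degree at least $3a/4$. It therefore has no homogeneous set of size $k-2$. Thus $X$ satisfies the hypothesis of Theorem \ref{t:exact}.

\subsection{Hosts that cannot be packed}

\begin{lemma}\label{l:negative}
If $\val(\cS)<0$, then $X$ does not have the asymptotic packing property. If $\val(\cS)\le0$, then $X$ does not have the decomposition property.
\end{lemma}
\Proof
Let $\Gamma$ be proper and legal, and let $x$ be a probability vector on it. Put $\theta_i=a_i/(k-1)$ and $\theta_A=b/(k-1)$. Partition $n$ vertices into sets $V_1,\ldots,V_r,A$ of sizes $\lfloor\theta_in\rfloor$ and $\lfloor\theta_An\rfloor$, and a remainder $V_0$.

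For $1\le i,j\le r$, join $V_i$ to $V_j$ when $i+j>r$, including the case $i=j$. Map the vertices of $A$ to $\Gamma$ independently according to $x$, and give them the labels of their images. Join two of them when their images are adjacent or equal. This makes $A$ legal, since the map is injective on every proper induced subgraph. Finally, join a vertex of $A$ with label $\ell$ to $V_0$ and to $V_{\ell+1},\ldots,V_r$.

Give type $ia$ to $V_i$, and type $k-\ell a$ to the vertices with label $\ell$. By (\ref{e:pairs}), the score of a $k$-set $S$ under this typing is $\sum_{u\ne v\in S}w(u,v)$, where
$$
w(u,v)=\sum_{i=1}^r(\one_{V_i}(u)-\theta_i)(\one_{V_i}(v)-\theta_i)+K(\one_A(u)-\theta_A)(\one_A(v)-\theta_A)+\one_{u,v\in A}\,c(u,v)\;.
$$
If this score is negative, then (\ref{e:neg}) shows that each vertex of $S$ has degree in $S$ within $o(a)$ of its assigned type. Hence $S$ induces a member of $\F$. So every $X$-set has nonnegative score.

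Now fix $k$ and let $n$ grow. For a part $W$ with target density $\theta$,
$$
\sum_{u\ne v}(\one_W(u)-\theta)(\one_W(v)-\theta)=(|W|-\theta n)^2-\sum_u(\one_W(u)-\theta)^2\le-\Omega_k(n)\;.
$$
Taking expectations, some outcome of the random map satisfies
$$
\sum_{u\ne v}w(u,v)\le|A|(|A|-1)Q_\Gamma(x)-\Omega_k(n)\;.
$$
If the value is negative, fix $\Gamma$ and $x$ with $Q_\Gamma(x)<0$. As $w$ is bounded, every $X$-packing misses a positive proportion of the pairs. If the value is at most $0$, choose $\Gamma$ and $x$, depending on $n$, with $Q_\Gamma(x)\le n^{-2}$. For large $n$ the sum is negative, so there is no $X$-decomposition.
\qed

\subsection{Lattice points with prescribed moments}

The following lemma provides the reservoir. Case (b) allows $N=\Lambda$, in which case the random vector must lie exactly on a sphere.

\begin{lemma}\label{l:moments}
Let $m\in\mathbb{R}^r$, and let $\sigma$ be a symmetric $r\times r$ matrix, with
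$$
|m_i|\le2k^{0.41}\;,\qquad a-k^{0.78}\le\sigma_{ii}\le2k^{0.82}\;,\qquad|\sigma_{ij}|\le k^{0.7}\quad(i\ne j)\;.
$$
Put $\Lambda=|m|^2+\tr\sigma$. Suppose that either
\begin{enumerate}
\item[(a)] $N\le\Lambda-\sqrt k$, or
\item[(b)] $N\le\min\{\Lambda,\ ra+k^{0.78}\}$ and $N\in r/4+2\Z$.
\end{enumerate}
Then there is a random $y\in(\Z+\frac12)^r$ with mean $m$ and covariance matrix $\sigma$ that always satisfies $|y|^2\ge N$ and $|y_i|=O(k^{0.41})$.
\end{lemma}
\Proof
Put $z_i=m_i^2+\sigma_{ii}$. We first find a random vector $s$ of positive half-integers, each $O(k^{0.41})$, such that
\begin{equation}\label{e:s}
\E s_i^2=z_i\;,\qquad|s|^2\ge N\;,\qquad s_i^2-m_i^2\ge a/3\;.
\end{equation}
In case (a), round $\sqrt{z_i}$ randomly to one of the two neighboring half-integers so that $\E s_i^2=z_i$. Then $s_i^2=z_i+O(k^{0.41})$, which gives (\ref{e:s}).

Suppose that (b) holds and (a) fails. Then $\Lambda\le ra+2k^{0.78}$, so $z_i=(1+o(1))a$ and $m_i^2=o(a)$ for every $i$. Let $N_1$ be the largest element of $r/4+2\Z$ that is at most $\Lambda$, and note that $N_1\ge N$. Fix $N'\in\{N_1,N_1+2\}$ and $j\in[r]$.

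Set all coordinates other than $s_j$ equal to the same half-integer nearest to $\sqrt{a/2}$. Let $s_j$ be the largest half-integer for which $|s|^2\le N'$. The square of a half-integer lies in $\frac14+2\Z$, so $N'-|s|^2=2d$ for a nonnegative integer $d=O(\sqrt a)$. Write $d=d_1^2+\cdots+d_4^2$, and add $\pm d_1,\ldots,\pm d_4$ to eight of the equal coordinates. Now $|s|^2=N'$ exactly, and
$$
\frac1a(s_1^2,\ldots,s_r^2)=\frac12(1,\ldots,1)+\frac r2e_j+o(1)\;,
$$
where $e_j$ is the $j$th unit vector. As $j$ varies, these $r$ points lie in the hyperplane with coordinate sum $N'/a$. They approach the vertices of a fixed regular simplex with center $(1,\ldots,1)$. The point $N'z/(a\Lambda)$ lies in the same hyperplane and approaches the center, so it belongs to their convex hull. Mixing these representations for the two values of $N'$, with $\E N'=\Lambda$, gives (\ref{e:s}).

Now condition on $s$, and choose $y_i=\pm s_i$ independently with mean $m_i$. The variables $\xi_i=(y_i-m_i)/(s_i^2-m_i^2)$ satisfy $\E\xi_i=0$, $\E\xi_iy_i=1$ and $|\xi_i|=O(k^{-0.39})$. Reweight the signs by the density
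$$
1+\sum_{i<j}\sigma_{ij}\xi_i\xi_j=1+O(k^{-0.08})\;.
$$
This preserves the means and the squares, and it changes $\E y_iy_j$ to $m_im_j+\sigma_{ij}$ for $i\ne j$. Averaging over $s$ completes the proof.
\qed

\subsection{Packing an arbitrary host}

\begin{lemma}\label{l:positive}
If $\val(\cS)\ge0$, then $X$ has the asymptotic packing property.
\end{lemma}
\Proof
By Lemma \ref{l:balanced} it suffices to find a balanced random $X$-tuple in an arbitrary graph $G$. Give each vertex $v$ the type of the number $d(v)=k\mu(\{u:u\sim v\})$. Let $V_i$ be the set of vertices of type $ia$ for $0\le i\le r$, and let $A$ be the set of labelled vertices. Denote their measures by $x_i$ and $x_A$, and the uniform distributions on them by $\mu_i$ and $\mu_A$.

Every $k$-tuple ${\bf v}$ inherits a typing from $G$. Call ${\bf v}$ {\em deviant} if the degree of some $i$ in $G[{\bf v}]$ differs from $d(v_i)$ by more than $a/5$. Since $a/5+a/4<a/2$, we have:
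\begin{quote}
$(*)$ If ${\bf v}$ is not deviant and $G[{\bf v}]\in\F$, then the inherited typing is the typing by degrees. In particular, it has negative score and a legal labelled part.
\end{quote}

\noindent{\em Case 1: $|kx_i-a_i|>k^{0.41}$ for some $1\le i\le r$, or $|kx_A-b|>k^{0.21}$.}
Choose $k$ independent uniform vertices, and condition on any two of them. By Hoeffding's inequality the tuple is deviant with probability $\exp(-\Omega(k^{0.6}))$. By Chernoff's bound its inherited counts satisfy the conclusion of (\ref{e:neg}) with probability $\exp(-\Omega(k^{0.02}))$. So by $(*)$, Lemma \ref{l:remove} applies to the event $G[{\bf v}]\in\F$ and gives a balanced random $X$-tuple.

\medskip
\noindent{\em Case 2: $|kx_i-a_i|\le k^{0.41}$ for all $1\le i\le r$, and $|kx_A-b|\le k^{0.21}$.}
We construct the tuple in four steps.

\medskip
\noindent{\em Step 1.} Choose a random integer $t=kx_A+O(k^{0.15})$ with the same mean and variance as ${\rm Bin}(k,x_A)$. For this, mix two distributions of mean $kx_A$, each supported on two integers. One uses consecutive integers, and the other uses integers just over a standard deviation away on either side.

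\medskip
\noindent{\em Step 2.} Given $t$, choose $\omega\in A^t$ by applying Lemma \ref{l:sample} to $G[A]$. Put
$$
U=K\,P(b,t)+\sum_{i\ne j}c(\omega_i,\omega_j)+Mt(t-1)\one[G[\omega]\text{ is not legal}]\;.
$$
By (\ref{e:pairs}), $\E P(b,t)=k(k-1)(x_A-b/(k-1))^2\ge0$. Hence Lemma \ref{l:sample} gives
$$
\E U\ge\E[t(t-1)]\val(\cS)\ge\val(\cS)\;.
$$
Since $t=b+O(k^{0.21})$ and $t$ varies by $O(k^{0.15})$, we always have $|U-\E U|=O(k^{0.76})$. Also $U\ge-O(k^{0.7})$.

\medskip
\noindent{\em Step 3.} For comparison, suppose that the other $k-t$ entries were independent and uniform outside $A$. The resulting {\em reference tuple} is balanced, by the choices in Steps 1 and 2. Let $m(t)$ and $\sigma(t)$ be the conditional mean and covariance matrix of its vector $y$. These are multinomial moments, and they satisfy
$$
m_i(t)=kx_i-a_i+O(1)\;,\qquad\sigma_{ij}(t)=a\one_{i=j}+O(k^{0.6})\;.
$$
Thus $\Lambda(t)=|m(t)|^2+\tr\sigma(t)$ varies by $O(k^{0.6})$. By (\ref{e:pairs}) and balance,
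$$
\E\Lambda(t)-N_0=k(k-1)\sum_{i=1}^r\Big(x_i-\frac{a_i}{k-1}\Big)^2\ge0\;.
$$
Define
$$
\Delta=\frac{\E[\Lambda(t)+U]-\Lambda(t)-U}{r}\;,\qquad N=N_0-U\;.
$$
Then $\E\Delta=0$, $\Delta=O(k^{0.76})$ and $N\le ra+O(k^{0.7})$. Since scores and $Mt(t-1)$ are even, $N\in r/4+2\Z$. Moreover, for every outcome of Steps 1 and 2,
\begin{equation}\label{e:slack}
|m(t)|^2+\tr(\sigma(t)+\Delta I)-N=\E[\Lambda(t)+U]-N_0\ge\val(\cS)\ge0\;.
\end{equation}
So, given $(t,\omega)$, Lemma \ref{l:moments}(b) provides $y$ with mean $m(t)$, covariance matrix $\sigma(t)+\Delta I$, and $|y|^2\ge N$. Set $n_i=y_i+a_i+\frac12$ for $1\le i\le r$, and $n_0=k-t-\sum_{i\ge1}n_i$. These are positive integers. Complete $\omega$ to a $k$-tuple with $n_i$ independent samples from $\mu_i$ for each $0\le i\le r$.

The expected number of ordered pairs of positions occupied by given vertices is determined by the law of $(t,\omega)$, the conditional means $\E[n_i\mid t,\omega]$, and the unconditional moments $\E n_in_j$. As $\E\Delta=0$, all these agree with those of the reference tuple. Our tuple is therefore balanced. If its labelled part is legal, then its inherited score is $|y|^2-N_0+U\ge0$. By $(*)$, it is an $X$-tuple unless it is deviant.

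\medskip
\noindent{\em Step 4.} Condition on $t$, $\omega$ and the counts $n_i$. The remaining entries have a product distribution. We have $t=O(k^{0.3})$ and $n_i=kx_i+O(k^{0.41})$ for $0\le i\le r$. Hence, given $v_j$ and any two further entries, the expected degree of position $j$ is $d(v_j)+O(k^{0.41})$. By Hoeffding's inequality, the tuple is deviant with probability $\exp(-\Omega(k^{0.6}))$ given any two of the remaining entries. Remove the deviant tuples by Lemma \ref{l:remove}. This preserves all one-coordinate and two-coordinate marginals, and so it leaves a balanced random $X$-tuple.
\qed

\section{Proof of Theorem \ref{t:transfer}: exact decompositions}

It remains to show that $X$ has the decomposition property when $\val(\cS)>0$. This follows from Lemma \ref{l:fractional} and Theorem \ref{t:exact}, which we prove in turn.

\subsection{From positive value to fractional decompositions}

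\begin{lemma}\label{l:fractional}
If $\val(\cS)>0$, then every sufficiently large graph has a fractional $X$-decomposition.
\end{lemma}
\Proof
Here $k$ is fixed. Implied constants may depend on $k$ and $\cS$, but not on the graph $G$ or its order $n$. We use the slack in (\ref{e:slack}) to construct a balanced law $\rho$ on $X$-tuples in which two entries are, with constant probability, essentially free.

Suppose that Case 2 above holds. Put $\eta=\min\{\val(\cS),1\}/r$. Let $\rho_1$ be the law obtained from Steps 1--4 with covariance matrix $\sigma(t)+(\Delta-\eta)I$. This is possible by (\ref{e:slack}).

For a second law, perform Steps 1--3 with $k-2$ positions, keeping $a_i$, $b$ and $K$ unchanged. This time use covariance matrix $\sigma(t)+k^{0.82}I$ and $N=rk^{0.82}/2$, as Lemma \ref{l:moments}(a) allows. Append two independent uniform vertices, and call the resulting law $\rho_*$. By (\ref{e:neg}), all its tuples have nonnegative inherited score. Remove the deviant tuples as in Step 4, including the two new entries in the product. We obtain a law $\rho_2$ on $X$-tuples.

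The expected pair counts of $\rho_1$ and $\rho_2$ differ from the balanced counts by $-\eta$ and $k^{0.82}$ times the same matrix, namely $\sum_{i=1}^r(\mu_i-\mu_0)\otimes(\mu_i-\mu_0)$. Therefore $\rho=(1-\delta)\rho_1+\delta\rho_2$ is balanced for $\delta=\eta/(\eta+k^{0.82})$. In Case 1, let $\rho$ be the law constructed there, and put $\rho_*=\mu^k$ and $\delta=1$.

Suppose that $G$ has no fractional $X$-decomposition. By Farkas' lemma there is a symmetric function $w$ on pairs, with $w(u,u)=0$, whose total is negative but whose sum over every $X$-set is nonnegative. Put $F({\bf v})=\sum_{i\ne j}w(v_i,v_j)$, and let $\|\cdot\|$ denote the $L^1$ norm under uniform measure. By balance,
\begin{equation}\label{e:mean}
\E_\rho F=k(k-1)w_0<0\;,\qquad\text{where }w_0=\E_{\mu\times\mu}w\;.
\end{equation}

We first claim that
\begin{equation}\label{e:large}
\|w\|=O(\E_\rho|F|)\;.
\end{equation}
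Lemma \ref{l:remove} gives $\E_{\rho_*}|F|\le(2/\delta)\E_\rho|F|$. Write $w(u,v)=w_0+w_1(u)+w_1(v)+w_2(u,v)$, where $w_1$ has mean zero and $w_2$ has mean zero in each variable. Under $\rho_*$, the last two entries $u,v$ are uniform and independent of each other and of the list $R$ of other entries. Given $R$,
$$
F=2w_2(u,v)+g_R(u)+g_R(v)+\text{const}\;,\qquad g_R(u)=2(k-1)w_1(u)+2\sum_{z\in R}w_2(u,z)\;.
$$
We have $2w_2=F-\E_uF-\E_vF+\E_{u,v}F$ and $g_R(u)=\E_vF-\E_{u,v}F$. So both $\|w_2\|$ and $\E\|g_R\|$ are $O(\E_{\rho_*}|F|)$. Each vertex $z$ occurs in $R$ on average $(k-2)\mu(z)$ times, so the same bound follows for $\|w_1\|$. Finally $|w_0|\le\E_\rho|F|$ by (\ref{e:mean}). This proves (\ref{e:large}).

Next we claim that
\begin{equation}\label{e:small}
\E_\rho\big[|F|\cdot\one[{\bf v}\text{ has a repetition}]\big]=O(\|w\|/n)\;.
\end{equation}
The law $\rho$ is at most a constant times a sum of $O(1)$ spread measures. In Case 1 this is immediate. In Case 2, there are $O(1)$ possible count vectors, each part has measure at least $1/k$, the law of $\omega$ is bounded as in Lemma \ref{l:sample}, and Step 4 multiplies probabilities by at most $4/3$. Under a spread measure, a repetition $v_l=v_{l'}$ involves one of the independent uniform coordinates. Integrating out that coordinate shows that the integral of $|w(v_i,v_j)|\one_{v_l=v_{l'}}$ is at most $\|w\|/n$. (If $\{i,j\}=\{l,l'\}$, it is zero.) Summing over the indices proves (\ref{e:small}).

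On $X$-tuples without repetitions we have $F\ge0$. Hence (\ref{e:large}) and (\ref{e:small}) give
$\E_\rho F\ge\E_\rho|F|-O(\|w\|/n)>0$ for large $n$, contradicting (\ref{e:mean}).
\qed

\subsection{Proof of Theorem \ref{t:exact}}

We use the decomposition theorem for supercomplexes of Glock, K\"uhn, Lo and Osthus \cite[Theorem 3.7 in the first arXiv version]{GKLO}. The following is its special case for graph decompositions and for the complex of all sets whose $k$-subsets belong to a given family ${\cal X}$. The extendability conditions in their definition hold automatically, because this complex contains every pair.

\begin{lemma}\label{l:gklo}
For $k\ge5$ and sufficiently small $\xi>0$ there is $\epsilon>0$ such that the following holds for all large admissible $n$. Let ${\cal X}$ be a family of $k$-subsets of $[n]$ with these properties.
\begin{enumerate}
\item[S0.] There are $Y\subseteq{\cal X}$ and $d\ge\xi$ such that every pair lies in $(d\pm\epsilon)n^{k-2}$ members of $Y$, and in at least $\xi n^k$ sets of size $k+2$ all of whose $k$-subsets belong to $Y$.
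\item[S1.] For every set $B$ of one or two points there are $d_B\ge\xi$ and a family $Y_B$ of $(k-1)$-subsets of $[n]\setminus B$, each of which forms a member of ${\cal X}$ with each point of $B$. Every point outside $B$ lies in $(d_B\pm\epsilon)n^{k-2}$ members of $Y_B$, and in at least $\xi n^{k-1}$ members of ${\cal X}$ all of whose $(k-1)$-subsets belong to $Y_B$.
\item[S2.] For any collection of at most four pairs, at least $\xi n^{k-2}$ sets of size $k-2$ extend each of these pairs to a member of ${\cal X}$.
\end{enumerate}
Then some subfamily of ${\cal X}$ covers every pair exactly once.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{t:exact}.}\ \
Necessity is immediate. For sufficiency, let ${\cal X}$ be the family of $X$-sets of a graph $G$ of large admissible order $n$. We verify S0--S2 with $\xi$ depending only on $k$ and $q$, and with $\epsilon=o(1)$. By Ramsey's theorem and averaging, for each fixed $j$ a positive proportion of the $j$-sets of $G$ are homogeneous. Taking $j=k-2$ gives S2.

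For S0, consider a set of $q+2$ vertices. The inclusion matrix of its pairs and its $q$-subsets is the adjacency matrix of a Kneser graph. Its eigenvalues are $\binom q2$, $1-q$ and $1$, so it is invertible. Thus every weighting of the pairs that is close enough to the all-ones weighting is a positive combination of $q$-cliques. Put a small constant weight on every $X$-set, express the remainder by $q$-cliques, and decompose these fractionally by the hypothesis. This yields a fractional $X$-decomposition of the $(q+2)$-set in which the weight of every $X$-set is bounded away from zero.

Averaging over all $(q+2)$-sets gives a fractional $X$-decomposition of $G$ in which every $X$-set has weight $\Theta(n^{2-k})$. Multiply the weights by a suitable constant times $n^{k-2}$, and use them as probabilities for choosing the members of $Y$ independently. These probabilities are bounded away from zero, and all pairs have the same expected degree. The union of a pair and a disjoint homogeneous $k$-set has all its $k$-subsets in ${\cal X}$, so each pair lies in $\Omega(n^k)$ suitable $(k+2)$-sets in expectation. By the bounded differences inequality, all the counts in S0 are concentrated, and S0 holds with high probability.

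For S1, call a $(k-1)$-set {\em good} if it contains a homogeneous set of size $k-2$. Adding any point to a good set gives a member of ${\cal X}$. Let $s$ be a large constant multiple of $k-1$. In any $s$-set, each good subset extends to a partition into good sets. Indeed, from the remaining points we can greedily select $s/(k-1)-1$ disjoint homogeneous $(k-2)$-sets, by Ramsey's theorem, and then add one leftover point to each.

Average these partitions over the prescribed good subset, and then over all $s$-subsets of $[n]\setminus B$. Every good set outside $B$ receives weight $\Theta(n^{2-k})$, and all points outside $B$ receive the same total weight. Sample $Y_B$ according to these weights as before. A point together with a disjoint homogeneous $(k-1)$-set forms a member of ${\cal X}$ all of whose $(k-1)$-subsets are good. So concentration gives S1 as well, and Lemma \ref{l:gklo} provides an $X$-decomposition.
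\qed

\section{Concluding remarks and open problems}

By Lemma \ref{l:balanced}, every unavoidable family has a finite witness, namely a graph with no balanced random $X$-tuple. Theorem \ref{t:main} implies that no computable function of $k$ bounds the order of a smallest witness.

Yuster \cite{pieces} raised the possibility that avoidability and decomposition avoidability differ. For families, the system with $c=0$ separates them for every large $k$, and Theorem \ref{t:main}(ii) shows that no algorithm recognizes when they differ.

The families $\F$ that we construct are large, and our results say nothing about small $k$ or about families of bounded size. This suggests the following question.

\begin{prob}
Is there a constant $s$ such that avoidability is undecidable already for families of at most $s$ graphs?
\end{prob}

For the families covered by Theorem \ref{t:exact}, the decomposition property has a finite certificate, namely the integer $q$ together with the fractional decompositions. Recognizing it among these families is therefore $\Sigma^0_1$-complete. For general families, the definition only places it in $\Sigma^0_2$.

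\begin{prob}
Is the set of all families with the decomposition property recursively enumerable?
\end{prob}

\end{document}
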